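\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hu}{\widehat{u}}
\newcommand{\hth}{\widehat{\theta}}
\DeclareMathOperator{\divv}{div}

\title{A short proof of sharp large time asymptotics\\ in thermoelasticity of type II and type III}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorems of Chen and Ikehata on optimal $L^2$ estimates and asymptotic profiles for the thermoelastic systems of type II and type III in $\R^n$. Two linear combinations of $\theta$ and $\divv u$ satisfy wave equations with a common damping term. An energy estimate and one explicit corrector show that each of them behaves like a single diffusion wave, with no expansion of characteristic roots. The lower bounds need no restriction on the material parameters and no weighted data. One of the original assertions has to be corrected: for $n=2$ the displacement grows like $t$, not like $t\sqrt{\ln t}$.

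\medskip
\noindent\textbf{AMS Classification (2020)} 35B40, 35Q74, 74F05
\end{abstract}

\section{Introduction}
\subsection{Background on the type II and type III models}
In the theories of Green and Naghdi \cite{GN91,GN93}, heat can travel through an elastic body as a wave. For a homogeneous isotropic medium filling $\R^n$, the solenoidal part of the displacement is a free wave. The potential part $u$ and the temperature difference $\theta$ solve
\begin{align}\label{system}
\begin{cases}
u_{tt}-b^2\Delta u+\gamma\nabla\theta=0,&x\in\R^n,\ t>0,\\
\theta_{tt}-\kappa\Delta\theta-\delta\Delta\theta_t+\gamma\divv u_{tt}=0,&x\in\R^n,\ t>0,\\
(u,u_t,\theta,\theta_t)(0,x)=(u_0,u_1,\theta_0,\theta_1)(x),&x\in\R^n,
\end{cases}
\end{align}
with $b,\kappa>0$ and $\gamma\in\R\setminus\{0\}$. The model is of type III if $\delta>0$ and of type II if $\delta=0$. Since $u$ is the potential part, we assume throughout, as in \cite{CI}, that $u_0$ and $u_1$ are irrotational, that is, $\hu_0(\xi)$ and $\hu_1(\xi)$ are parallel to $\xi$.

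Energy decay for the type III model was studied by Zhang and Zuazua \cite{ZZ} and by Quintanilla and Racke \cite{QR}, and $L^p$--$L^q$ estimates were obtained by diagonalization in \cite{RW,YW}. The whole space estimates of \cite{ZZ,RW,YW} require assumptions on $|\nabla|^{-1}\theta_1$. Chen and Ikehata \cite{CI} replaced these by $L^1$ assumptions and considered $u$ and $\theta$ themselves. They found the critical dimensions, $4$ for $u$ and $2$ for $\theta$, and the profiles, which they called double diffusion waves and double waves. The scalar counterparts are in \cite{I14,IO} for strongly damped waves and in \cite{I23} for free waves. Classical thermoelasticity is treated in \cite{CT}.

\subsection{Motivations}
The proof in \cite{CI}, which is the only one we know, has two long parts.
\begin{itemize}
\item The system is reduced to a fourth order equation. Its characteristic roots are studied in three frequency zones and inserted into Cramer's rule, where cancellations between determinants must be tracked.
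\item The profiles are estimated separately in several ranges of dimensions and parameters. In the critical dimensions one wave is required to dominate the other, which restricts $b,\kappa,\gamma$. The type II model needs a second round of estimates.
\end{itemize}
Our aim is to replace both parts by short arguments that apply to all dimensions and to both models.

\subsection{Main purposes of this paper}
We prove Theorems 2.1--2.4 of \cite{CI}, with one necessary exception. The lower bound for $u$ stated there for $n=2$ is false, and we prove the correct two-sided estimate in its place (Remark \ref{rem-2d}). All references to \cite{CI} concern the arXiv version.

The proof has four steps, and we indicate where each idea comes from.
\begin{itemize}
\item We diagonalize the undamped system. That it carries two longitudinal waves is classical, see \cite{Ch}. In these coordinates the damping is the same term in both equations.
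\item We obtain decay at all frequencies at once from Haraux's argument that observability implies stabilization \cite{Ha}, applied on a time interval of length $1/|\xi|$. The resulting bound is of the type known from \cite{UKS} and, for this model, from \cite{ZZ,RW,YW}.
\item We remove the coupling between the two waves by a corrector. This is a normal form argument. It implements the known principle that only the diagonal part of the viscosity matters for large time \cite{Ka,HZ,JL}.
\item We bound the profiles from below by their mean square on dyadic shells. For scalar waves, averaging in frequency and the use of mere continuity of the transformed datum appear in \cite{CT,KM,AC}.
\end{itemize}
These works are cited for credit only. No result from them, or from \cite{CI}, is used in the proofs.

\paragraph{Notation} We write $f\lesssim g$ for $f\leqslant Cg$. The positive constants $c,C$ depend only on $n,b,\kappa,\gamma,\delta$ and may vary. Scalar and vector valued function spaces have the same symbol. We put
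\[
\widehat f(\xi):=\int_{\R^n}\e^{-ix\cdot\xi}f(x)\dd x,\qquad P_f:=\widehat f(0),\qquad r:=|\xi|,\qquad h:=\min\{1+t,\,1/r\}.
\]
A prime denotes $\partial_t$, and $\chi$ is the indicator function of $\{|\xi|\leqslant1\}$. For $p\in\{0,1,2\}$ we define the rates
\begin{align}\label{rates}
\rho_p(t):=\begin{cases}
(1+t)^{p-\frac n2}&\mbox{if }n<2p,\\
[\ln(\e+t)]^{\frac12}&\mbox{if }n=2p,\\
(1+\delta t)^{\frac p2-\frac n4}&\mbox{if }n>2p.
\end{cases}
\end{align}
As usual, the solution of \eqref{system} is obtained by solving the Fourier transformed system for each $\xi\neq0$.

\section{Main results}
\subsection{Results for the type III model}
Following \cite{CI}, let
\[
\alpha_0:=b^2-\kappa-\gamma^2,\qquad \alpha_1:=b^2+\kappa+\gamma^2,\qquad \alpha_2:=\sqrt{\alpha_1^2-4b^2\kappa}=\sqrt{\alpha_0^2+4b^2\gamma^2}.
\]
Then $|\alpha_0|<\alpha_2<\alpha_1$. Hence the numbers
\[
\nu_{1,2}:=\sqrt{\frac{\alpha_1\pm\alpha_2}{2}},\qquad m_{1,2}:=\frac12\Big(1\mp\frac{\alpha_0}{\alpha_2}\Big),\qquad c_j:=\frac{\delta m_j}{2}
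\]
satisfy $\nu_1>\nu_2>0$, $m_j>0$ and $m_1+m_2=1$. We introduce the kernels
\[
W_j:=\frac{\sin(\nu_jrt)}{\nu_jr}\,\e^{-c_jr^2t},\qquad K_1:=m_1W_1+m_2W_2,\qquad K_2:=\frac{\gamma}{\alpha_2}\frac{i\xi}{r^2}\,(W_1-W_2).
\]
The profiles of \cite{CI} are $\varphi:=P_{\theta_1}\mathcal F^{-1}K_2$ and $\psi:=P_{\theta_1}\mathcal F^{-1}K_1$.

\begin{theorem}\label{III-u}
Let $\delta>0$, $n\geqslant1$ and $u_0,u_1,\theta_0,\theta_1\in L^2\cap L^1$. Then $u\in\mathcal C([0,\infty),L^2)$ and
\begin{align*}
\|u(t)\|_{L^2}&\lesssim\rho_2(t)\,\|(u_0,u_1,\theta_0,\theta_1)\|_{L^2\cap L^1}&&\mbox{for }t\geqslant0,\\
\|u(t)-\varphi(t)\|_{L^2}&=o(\rho_2(t))&&\mbox{as }t\to\infty.
\end{align*}
If $P_{\theta_1}\neq0$, then $\|u(t)\|_{L^2}\gtrsim\rho_2(t)|P_{\theta_1}|$ for all large $t$.
\end{theorem}

\begin{theorem}\label{III-theta}
In the setting of Theorem \ref{III-u}, let also $u_0\in H^1$. Then $\theta\in\mathcal C([0,\infty),L^2)$ and
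\begin{align*}
\|\theta(t)\|_{L^2}&\lesssim\rho_1(t)\big(\|u_0\|_{H^1\cap L^1}+\|(u_1,\theta_0,\theta_1)\|_{L^2\cap L^1}\big)&&\mbox{for }t\geqslant0,\\
\|\theta(t)-\psi(t)\|_{L^2}&=o(\rho_1(t))&&\mbox{as }t\to\infty.
\end{align*}
If $P_{\theta_1}\neq0$, then $\|\theta(t)\|_{L^2}\gtrsim\rho_1(t)|P_{\theta_1}|$ for all large $t$.
\end{theorem}

\begin{remark}
For $\delta>0$ and up to constants, $\rho_1$ is the rate $\mathcal E_n$ of \cite{CI} for every $n$, and $\rho_2$ is the rate $\mathcal D_n$ for every $n\neq2$. The conditions on $\alpha_0,\alpha_1,\alpha_2$ imposed in \cite{CI}, for $u$ when $n=4$ and for $\theta$ when $n=2$, are not needed.
\end{remark}

\begin{remark}\label{rem-2d}
For $n=2$, Theorems 2.1 and 2.3 of \cite{CI} are stated with the rate $(1+t)\sqrt{\ln(\e+t)}$, whereas $\rho_2(t)=1+t$. Theorems \ref{III-u} and \ref{II-u} therefore improve the upper bounds and error estimates stated there, and they disprove the lower bounds. The logarithm enters in the proof of \cite[Lemma 3.3]{CI}, where the number $\beta_3$ in the mean value formula
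\[
\sin(\beta_1rt)-\sin(\beta_2rt)=(\beta_1-\beta_2)\,rt\cos(\beta_3rt)
\]
is treated as a constant. It depends on $rt$, and the formula itself forces $|\cos(\beta_3rt)|\lesssim(rt)^{-1}$. As a direct check, for $\delta=0$ and $n=2$ the substitution $s=rt$ gives
\[
\|K_2(t)\|_{L^2}^2=\frac{2\pi\gamma^2}{\alpha_2^2}\,t^2\int_0^\infty\Big|\frac{\sin\nu_1s}{\nu_1s}-\frac{\sin\nu_2s}{\nu_2s}\Big|^2\,\frac{\mathrm ds}{s},
\]
and this integral converges at both ends.
\end{remark}

\subsection{Results for the type II model}
For $\delta=0$ we keep the definitions of $\varphi$ and $\psi$, now with $c_1=c_2=0$. In the critical dimensions their high frequency parts are not in $L^2$, so we cut them off.

\begin{theorem}\label{II-u}
Let $\delta=0$, $n\leqslant4$, $u_0\in L^2$ and $u_1,\theta_0,\theta_1\in L^2\cap L^1$. Then $u\in\mathcal C([0,\infty),L^2)$ and
\begin{align*}
\|u(t)\|_{L^2}&\lesssim\rho_2(t)\big(\|u_0\|_{L^2}+\|(u_1,\theta_0,\theta_1)\|_{L^2\cap L^1}\big)&&\mbox{for }t\geqslant0,\\
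\|u(t)-\chi(D)\varphi(t)\|_{L^2}&=o(\rho_2(t))&&\mbox{as }t\to\infty.
\end{align*}
If $P_{\theta_1}\neq0$, then $\|u(t)\|_{L^2}\gtrsim\rho_2(t)|P_{\theta_1}|$ for all large $t$.
\end{theorem}

\begin{theorem}\label{II-theta}
Let $\delta=0$, $n\leqslant2$, $u_0\in H^1$, $u_1,\theta_0\in L^2$ and $\theta_1\in L^2\cap L^1$. Then $\theta\in\mathcal C([0,\infty),L^2)$ and
\begin{align*}
\|\theta(t)\|_{L^2}&\lesssim\rho_1(t)\big(\|u_0\|_{H^1}+\|(u_1,\theta_0)\|_{L^2}+\|\theta_1\|_{L^2\cap L^1}\big)&&\mbox{for }t\geqslant0,\\
\|\theta(t)-\chi(D)\psi(t)\|_{L^2}&=o(\rho_1(t))&&\mbox{as }t\to\infty.
\end{align*}
If $P_{\theta_1}\neq0$, then $\|\theta(t)\|_{L^2}\gtrsim\rho_1(t)|P_{\theta_1}|$ for all large $t$.
\end{theorem}

\begin{remark}
Besides the parameter conditions, we drop the assumption $|x|\theta_1\in L^1$, which \cite{CI} expected to be inessential. The error estimates of \cite{CI} for this model are measured with a frequency cut-off and the weight $\e^{-|\xi|^2}$. They follow from ours, because $(1-\chi)\e^{-|\xi|^2}K_p$ is bounded in $L^2$ uniformly in $t$.
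\end{remark}

\section{Large time behavior for the type III model}
Up to and including Proposition \ref{prop-final} we allow any $\delta\geqslant0$, so that the same estimates serve in Section \ref{sec-II}.

\subsection{Reduction to two wave equations}
Fix $\xi\neq0$ and let $d:=i\xi\cdot\hu$. The component $w$ of $\hu$ orthogonal to $\xi$ solves $w''+b^2r^2w=0$ with zero data. Thus $\hu=-i\xi d/r^2$, and \eqref{system} becomes
\[
d''=-b^2r^2d+\gamma r^2\hth,\qquad \hth''=\gamma b^2r^2d-(\kappa+\gamma^2)r^2\hth-\delta r^2\hth'.
\]
For $j=1,2$ we set
\[
v_j:=\hth+a_jd,\qquad a_j:=\frac{\kappa+\gamma^2-\nu_j^2}{\gamma}.
\]
Then $v_j''=-r^2[\nu_j^2\hth+b^2(a_j-\gamma)d]-\delta r^2\hth'$. The identity $\nu_j^4-\alpha_1\nu_j^2+b^2\kappa=0$ says that $b^2(a_j-\gamma)=\nu_j^2a_j$. Therefore
\begin{align}\label{modes}
v_j''+\nu_j^2r^2v_j=-\delta r^2\hth',\qquad j=1,2.
\end{align}
Since $\gamma a_1=-\alpha_2m_2$ and $\gamma a_2=\alpha_2m_1$, the unknowns are recovered from
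\begin{align}\label{recover}
\hth=m_1v_1+m_2v_2,\qquad \hu=\frac{\gamma}{\alpha_2}\frac{i\xi}{r^2}\,(v_1-v_2).
\end{align}
These are the formulas defining $K_1$ and $K_2$, with $v_j$ in place of $W_j$. Our task is thus to compare $v_j$ with $W_j\hth_1$.

We measure the data by
\[
\Xi:=|\hu_1|+|\hth_0|+|\hth_1|,\qquad N:=r|\hu_0|+\Xi.
\]
From $v_j(0)=\hth_0+ia_j\xi\cdot\hu_0$ and $v_j'(0)=\hth_1+ia_j\xi\cdot\hu_1$ we get
\begin{align}\label{data}
|v_j(0)|\lesssim N,\qquad |v_j'(0)-\hth_1|\lesssim rN.
\end{align}

\subsection{Asymptotic behavior of the two waves}
\begin{lemma}\label{lem-decay}
For $r>0$, $t\geqslant0$ and $j=1,2$,
\[
r|v_j|+|v_j'|\lesssim(1+r)\,\e^{-c\delta\min\{r^2,1\}t}N.
\]
\end{lemma}
\begin{proof}
By \eqref{modes} and \eqref{recover}, the energy $E:=\sum_jm_j(|v_j'|^2+\nu_j^2r^2|v_j|^2)$ satisfies $E'=-2\delta r^2|\hth'|^2$. Apply Duhamel's formula to \eqref{modes}, differentiate, and sum with the weights $m_j$. This gives
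\begin{align}\label{volterra}
g(rt)=\hth'(t)+\delta r^2\int_0^t\sum_jm_j\cos\big(\nu_jr(t-\tau)\big)\,\hth'(\tau)\dd\tau,
\end{align}
where
\[
g(s):=\sum_jm_j\big(v_j'(0)\cos\nu_js-\nu_jrv_j(0)\sin\nu_js\big).
\]
The four functions $\cos\nu_js$, $\sin\nu_js$ are linearly independent on $(0,1)$. Hence $\|g\|_{L^2(0,1)}^2\geqslant\sigma E(0)$, with $\sigma>0$ depending only on the $\nu_j$ and $m_j$. The sum of cosines in \eqref{volterra} has modulus at most $1$, so the corresponding integral operator has norm at most $1/r$ on $L^2(0,1/r)$. It follows that
\[
\sigma E(0)\leqslant r\int_0^{1/r}|g(rt)|^2\dd t\leqslant r(1+\delta r)^2\int_0^{1/r}|\hth'|^2\dd t.
\]
With the energy identity this yields
\[
E(1/r)\leqslant(1-q)E(0)\leqslant\e^{-q}E(0),\qquad q:=\frac{2\sigma\delta r}{(1+\delta r)^2}\leqslant\sigma.
\]
The system is autonomous and $E$ is nonincreasing, so $E(t)\leqslant\e^{-q\lfloor rt\rfloor}E(0)\leqslant\e^{\sigma}\e^{-qrt}E(0)$. Finally, $qr\geqslant2\sigma\delta(1+\delta)^{-2}\min\{r^2,1\}$, and $E(0)\lesssim(1+r)^2N^2$ by \eqref{data}.
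\end{proof}

\begin{lemma}\label{lem-corrector}
For $0<r\leqslant1$, $t\geqslant0$ and $j=1,2$, the remainder $R_j:=v_j-W_j\hth_1$ satisfies
\[
|R_j|+r^{-1}|R_j'|\lesssim\e^{-c\delta r^2t}N.
\]
\end{lemma}
\begin{proof}
Lemma \ref{lem-decay}, equation \eqref{modes} and the formula for $W_j$ give, for a sufficiently small $c$,
\begin{align}\label{derivs}
|\partial_t^lv_1|+|\partial_t^lv_2|\lesssim r^{l-1}\e^{-c\delta r^2t}N,\qquad |\partial_t^lW_j|\lesssim r^{l-1}\e^{-c\delta r^2t},\qquad l=0,1,2.
\end{align}
Let $L:=(\partial_t+c_jr^2)^2+\nu_j^2r^2$, so that $LW_j=0$, $W_j(0)=0$ and $W_j'(0)=1$. Let $k$ be the index other than $j$. Since $\delta\hth'=2c_jv_j'+2c_kv_k'$, the equations \eqref{modes} and their derivatives give
\begin{align*}
Lv_j&=-2c_kr^2v_k'+c_j^2r^4v_j,\\
Lv_k'&=(\nu_j^2-\nu_k^2)r^2v_k'+r^2(2c_jv_k''-\delta\hth'')+c_j^2r^4v_k'.
\end{align*}
To cancel the first terms on the right, we put
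\[
H:=R_j+\beta v_k',\qquad\beta:=\frac{2c_k}{\nu_j^2-\nu_k^2}.
\]
Then $LH=c_j^2r^4(v_j+\beta v_k')+\beta r^2(2c_jv_k''-\delta\hth'')$. Both $c_j$ and $\beta$ are multiples of $\delta$, so \eqref{derivs} and \eqref{data} imply
\[
|LH|\lesssim\delta r^3\e^{-c\delta r^2t}N,\qquad |H(0)|\lesssim N,\qquad |H'(0)|\lesssim rN.
\]
We insert these bounds and \eqref{derivs} into Duhamel's formula
\[
H(t)=\big(W_j'(t)+2c_jr^2W_j(t)\big)H(0)+W_j(t)H'(0)+\int_0^tW_j(t-\tau)\,LH(\tau)\dd\tau
\]
and into its derivative. The result is $|H|+r^{-1}|H'|\lesssim(1+\delta r^2t)\,\e^{-c\delta r^2t}N$, and halving $c$ absorbs the factor $1+\delta r^2t$. By \eqref{derivs} the corrector $\beta v_k'$ obeys the same bound, and hence so does $R_j$.
\end{proof}

\subsection{Pointwise bounds for the solutions in the Fourier space}
\begin{prop}\label{prop-pointwise}
For all $t\geqslant0$,
\begin{align}
|\hth-K_1\hth_1|&\lesssim\e^{-c\delta r^2t}N&&\mbox{if }0<r\leqslant1,\label{low-theta}\\
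|\hu-K_2\hth_1|&\lesssim\e^{-c\delta r^2t}\big(|\hu_0|+h\,\Xi\big)&&\mbox{if }0<r\leqslant1,\label{low-u}\\
|K_p|&\lesssim\e^{-c\delta r^2t}h^p\quad(p=1,2)&&\mbox{if }0<r\leqslant1,\label{low-K}\\
|\hth|+r|\hu|&\lesssim\e^{-c\delta t}N&&\mbox{if }r\geqslant1.\label{high}
\end{align}
\end{prop}
\begin{proof}
Estimate \eqref{high} follows from \eqref{recover} and Lemma \ref{lem-decay}. Let $r\leqslant1$. By \eqref{recover},
\[
\hth-K_1\hth_1=m_1R_1+m_2R_2,\qquad \hu-K_2\hth_1=\frac{\gamma}{\alpha_2}\frac{i\xi}{r^2}\,(R_1-R_2).
\]
Lemma \ref{lem-corrector} gives \eqref{low-theta}. If $h=1/r$, it also gives \eqref{low-u}, and \eqref{low-K} follows from $|\sin|\leqslant1$.

If $h=1+t$, then $r^2t\leqslant rt\leqslant1$ and the exponential factors may be ignored. The function $\hu-K_2\hth_1$ equals $\hu_0$ at time zero, and its derivative is $O(N)$ by Lemma \ref{lem-corrector}. Its modulus is therefore at most $|\hu_0|+CtN\lesssim|\hu_0|+t\,\Xi$, which is \eqref{low-u}. Moreover, $|W_j|\leqslant t$ and
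\[
|W_j-t|\leqslant t\Big|\frac{\sin(\nu_jrt)}{\nu_jrt}-1\Big|+c_jr^2t^2\lesssim rt^2.
\]
Thus $|K_1|\leqslant t$ and $|K_2|\lesssim t^2$, which is \eqref{low-K}.
\end{proof}

Since $h\leqslant1+t$, Proposition \ref{prop-pointwise} shows that for $L^2$ data $|\hu|$ is dominated, on bounded time intervals, by a fixed $L^2$ function. The same holds for $|\hth|$ if also $u_0\in H^1$. By dominated convergence $u\in\mathcal C([0,\infty),L^2)$, and in the second case $\theta\in\mathcal C([0,\infty),L^2)$. This proves the existence and continuity assertions of all four theorems.

\subsection{Optimal estimates for the kernels}
\begin{lemma}\label{lem-upper}
For each fixed $c>0$ and $p\in\{0,1,2\}$, we have $\|\chi h^p\e^{-c\delta r^2t}\|_{L^2}\lesssim\rho_p(t)$ for all $t\geqslant0$.
\end{lemma}
\begin{proof}
If $n\leqslant2p$, we drop the exponential and compute
\[
\int_0^1h^{2p}r^{n-1}\dd r=\frac{(1+t)^{2p-n}}{n}+\int_{1/(1+t)}^1r^{n-2p-1}\dd r\lesssim\rho_p(t)^2.
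\]
If $n>2p$, we use $h\leqslant1/r$ and rescale:
\[
\int_0^1r^{n-2p-1}\e^{-2c\delta r^2t}\dd r\leqslant\e^{2c}\int_0^\infty r^{n-2p-1}\e^{-2c(1+\delta t)r^2}\dd r\lesssim(1+\delta t)^{p-\frac n2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-lower}
Let $p\in\{1,2\}$, and suppose that $\delta>0$ or $n\leqslant2p$. Then $\|\chi K_p(t)\|_{L^2}\gtrsim\rho_p(t)$ for all large $t$.
\end{lemma}
\begin{proof}
There are nonzero real constants $\ell_1,\ell_2$ such that $r^p|K_p|=\big|\sum_j\ell_j\sin(\nu_jrt)\,\e^{-c_jr^2t}\big|$. Let $f(s):=\sum_j\ell_j\sin\nu_js$. The mean of $f^2$ over $[S,2S]$ is a positive continuous function of $S>0$. It tends to $(\ell_1^2+\ell_2^2)/2$ as $S\to\infty$, because $\nu_1\neq\nu_2$. Hence there is $\mu>0$ such that this mean is at least $4\mu^2$ for all $S\geqslant1$.

The functions $r^p|K_p|$ and $|f(rt)|$ differ by at most $Cr^2t$. Fix $\eta\in(0,1/2]$ with $4C\eta^2\leqslant\mu$. For $t\geqslant1$ and $1/t\leqslant\lambda\leqslant\eta/\sqrt t$, the triangle inequality gives
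\[
\Big(\frac1\lambda\int_\lambda^{2\lambda}r^{2p}|K_p|^2\dd r\Big)^{\frac12}\geqslant2\mu-\mu=\mu,\qquad\mbox{so}\qquad\int_{\lambda\leqslant|\xi|\leqslant2\lambda}|K_p|^2\dd\xi\gtrsim\lambda^{n-2p}.
\]
All these shells lie in the unit ball. If $n<2p$, take $\lambda=1/t$. If $n>2p$, take $\lambda=\eta/\sqrt t$. If $n=2p$, sum over $\lambda=2^l/t$ for the integers $0\leqslant l\leqslant\log_2(\eta\sqrt t\,)$. For large $t$ we obtain $\|\chi K_p\|_{L^2}^2\gtrsim t^{2p-n}$, $t^{p-n/2}$ and $\ln t$, respectively.
\end{proof}

\subsection{Optimal estimates for the solutions with integrable data}
The last step is the same for all four theorems.

\begin{prop}\label{prop-final}
Let $p\in\{1,2\}$, and suppose that $\delta>0$ or $n\leqslant2p$. Let $\theta_1\in L^1$, and let $U=U(t,\xi)$ satisfy, for some $M\geqslant0$,
\begin{align}\label{hyp}
\|U(t)-\chi K_p(t)\hth_1\|_{L^2}\leqslant M\rho_{p-1}(t)\qquad\mbox{for }t\geqslant0.
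\end{align}
Then
\[
\|U(t)\|_{L^2}\lesssim\rho_p(t)\big(M+\|\theta_1\|_{L^1}\big),\qquad \|U(t)-\chi K_p(t)P_{\theta_1}\|_{L^2}=o(\rho_p(t)).
\]
If $P_{\theta_1}\neq0$, then $\|U(t)\|_{L^2}\gtrsim\rho_p(t)|P_{\theta_1}|$ for all large $t$.
\end{prop}
\begin{proof}
By \eqref{rates} and our assumption on $\delta$ and $n$, we have $\rho_{p-1}\lesssim\rho_p$ and $\rho_{p-1}=o(\rho_p)$. The upper bound now follows from \eqref{low-K}, Lemma \ref{lem-upper} and $|\hth_1|\leqslant\|\theta_1\|_{L^1}$.

Let $\varepsilon>0$. Since $\hth_1$ is bounded and continuous, $|\hth_1-P_{\theta_1}|\leqslant\varepsilon+A r$ for some $A=A(\varepsilon,\theta_1)$. As $rh\leqslant1$, the same two estimates give
\[
\|\chi K_p(t)(\hth_1-P_{\theta_1})\|_{L^2}\lesssim\varepsilon\rho_p(t)+A\rho_{p-1}(t).
\]
Since $\varepsilon$ is arbitrary, this and \eqref{hyp} prove the error estimate. The lower bound follows from the error estimate and Lemma \ref{lem-lower}.
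\end{proof}

\begin{proof}[Proof of Theorems \ref{III-u} and \ref{III-theta}]
We integrate the bounds of Proposition \ref{prop-pointwise}. For $r\leqslant1$ we bound the transformed data by their $L^1$ norms, and use $h\geqslant1$ and Lemma \ref{lem-upper}. For $r\geqslant1$ we use Plancherel's theorem. Writing $\Phi:=(u_0,u_1,\theta_0,\theta_1)$, we get
\begin{align*}
\|\hu(t)-\chi K_2(t)\hth_1\|_{L^2}&\lesssim\rho_1(t)\|\Phi\|_{L^1}+\e^{-c\delta t}\|\Phi\|_{L^2},\\
\|\hth(t)-\chi K_1(t)\hth_1\|_{L^2}&\lesssim\rho_0(t)\|\Phi\|_{L^1}+\e^{-c\delta t}\big(\|\nabla u_0\|_{L^2}+\|\Phi\|_{L^2}\big).
\end{align*}
Since $\e^{-c\delta t}\lesssim\rho_0\lesssim\rho_1$, Proposition \ref{prop-final} applies with $(U,p)=(\hu,2)$ and with $(U,p)=(\hth,1)$. It remains to remove $\chi$ from the profiles. For $r,t\geqslant1$ we have $|K_p|\lesssim\e^{-c\delta r^2t}\leqslant\e^{-c\delta(r^2+t)/2}$, so $\|(1-\chi)K_p(t)\|_{L^2}$ decays exponentially.
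\end{proof}

\section{Large time behavior for the type II model}\label{sec-II}
\begin{proof}[Proof of Theorems \ref{II-u} and \ref{II-theta}]
Now $\delta=0$, so $\rho_0=1\leqslant\rho_1$. We integrate the bounds of Proposition \ref{prop-pointwise} again. This time we use Lemma \ref{lem-upper} only for the term $h\,\Xi$ in \eqref{low-u}, and Plancherel's theorem for all other terms:
\begin{align*}
\|\hu(t)-\chi K_2(t)\hth_1\|_{L^2}&\lesssim\|(u_0,u_1,\theta_0,\theta_1)\|_{L^2}+\rho_1(t)\|(u_1,\theta_0,\theta_1)\|_{L^1},\\
\|\hth(t)-\chi K_1(t)\hth_1\|_{L^2}&\lesssim\|\nabla u_0\|_{L^2}+\|(u_1,\theta_0,\theta_1)\|_{L^2}.
\end{align*}
Proposition \ref{prop-final} applies with $(U,p)=(\hu,2)$ if $n\leqslant4$, and with $(U,p)=(\hth,1)$ if $n\leqslant2$. This proves both theorems.
\end{proof}

\begin{remark}
If $\delta=0$ and $n>2p$, then $\rho_{p-1}=\rho_p=1$. The last two estimates, together with \eqref{low-K} and Lemma \ref{lem-upper}, therefore also give the uniform $L^2$ bounds noted in \cite{CI}, for $u$ when $n\geqslant5$ and for $\theta$ when $n\geqslant3$.
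\end{remark}

\section{Final remarks on the rates}
Table \ref{table} collects the results for $P_{\theta_1}\neq0$. Its entries differ from those in \cite{CI} only for $u$ when $n=2$.

\begin{table}[ht]
\centering
\caption{Large time size of the $L^2$ norms}\label{table}
\medskip
\begin{tabular}{lccccc}
\toprule
&$n=1$&$n=2$&$n=3$&$n=4$&$n\geqslant5$\\
\midrule
$u$, type III&$t^{3/2}$&$t$&$t^{1/2}$&$\sqrt{\ln t}$&$t^{1-n/4}$\\
$u$, type II&$t^{3/2}$&$t$&$t^{1/2}$&$\sqrt{\ln t}$&$\lesssim1$\\
$\theta$, type III&$t^{1/2}$&$\sqrt{\ln t}$&$t^{-1/4}$&$t^{-1/2}$&$t^{1/2-n/4}$\\
$\theta$, type II&$t^{1/2}$&$\sqrt{\ln t}$&$\lesssim1$&$\lesssim1$&$\lesssim1$\\
\bottomrule
\end{tabular}
\end{table}

The proof of Lemma \ref{lem-lower} explains the pattern. Between the wave scale $1/t$ and the diffusion scale $1/\sqrt t$, a dyadic shell of radius $\lambda$ contributes about $\lambda^{n-2p}$ to the squared norm, where $p=2$ for $u$ and $p=1$ for $\theta$. If $n<2p$, the wave scale dominates and the two models grow at the same rate. If $n>2p$ and $\delta>0$, the diffusion scale dominates. A logarithm appears only for $n=2p$, where all shells contribute equally.

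\begin{thebibliography}{99}
\bibitem{AC} H.S. Aslan, W. Chen. Sharp $L^2$ estimates for wave equations with non-integrable speeds. arXiv:2609.23230 (2026).
\bibitem{Ch} D.S. Chandrasekharaiah. Hyperbolic thermoelasticity: a review of recent literature. \emph{Appl. Mech. Rev.} 51 (1998).
\bibitem{CI} W. Chen, R. Ikehata. Sharp large time asymptotic behavior for the multi-dimensional thermoelastic systems of type II and type III. arXiv:2412.01318 (2024).
\bibitem{CT} W. Chen, H. Takeda. Large-time asymptotic behaviors for the classical thermoelastic system. arXiv:2206.08602 (2022); journal version in \emph{J. Differential Equations} (2023).
\bibitem{GN91} A.E. Green, P.M. Naghdi. A re-examination of the basic postulates of thermomechanics. \emph{Proc. Roy. Soc. London Ser. A} 432 (1991).
\bibitem{GN93} A.E. Green, P.M. Naghdi. Thermoelasticity without energy dissipation. \emph{J. Elasticity} 31 (1993).
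\bibitem{Ha} A. Haraux. Une remarque sur la stabilisation de certains syst\`emes du deuxi\`eme ordre en temps. \emph{Portugal. Math.} 46 (1989).
\bibitem{HZ} D. Hoff, K. Zumbrun. Multi-dimensional diffusion waves for the Navier--Stokes equations of compressible flow. \emph{Indiana Univ. Math. J.} 44 (1995).
\bibitem{I14} R. Ikehata. Asymptotic profiles for wave equations with strong damping. \emph{J. Differential Equations} 257 (2014).
\bibitem{I23} R. Ikehata. $L^2$-blowup estimates of the wave equation and its application to local energy decay. \emph{J. Hyperbolic Differ. Equ.} 20 (2023).
\bibitem{IO} R. Ikehata, M. Onodera. Remarks on large time behavior of the $L^2$-norm of solutions to strongly damped wave equations. \emph{Differential Integral Equations} 30 (2017).
\bibitem{JL} N. Jiang, C.D. Levermore. Weakly nonlinear-dissipative approximations of hyperbolic-parabolic systems with entropy. arXiv:0904.3572 (2009).
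\bibitem{Ka} S. Kawashima. Large-time behaviour of solutions to hyperbolic-parabolic systems of conservation laws and applications. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 106 (1987).
\bibitem{KM} V. Kumar, M. Majdoub. Exact $L^2$-growth profiles for the free wave equation: sharp constants, critical regularity, and local energy decay. arXiv:2610.15086 (2026).
\bibitem{QR} R. Quintanilla, R. Racke. Stability in thermoelasticity of type III. \emph{Discrete Contin. Dyn. Syst. Ser. B} 3 (2003).
\bibitem{RW} M. Reissig, Y.-G. Wang. Cauchy problems for linear thermoelastic systems of type III in one space variable. \emph{Math. Methods Appl. Sci.} 28 (2005).
\bibitem{UKS} T. Umeda, S. Kawashima, Y. Shizuta. On the decay of solutions to the linearized equations of electro-magneto-fluid dynamics. \emph{Japan J. Appl. Math.} 1 (1984).
\bibitem{YW} L. Yang, Y.-G. Wang. Well-posedness and decay estimates for Cauchy problems of linear thermoelastic systems of type III in 3-D. \emph{Indiana Univ. Math. J.} 55 (2006).
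\bibitem{ZZ} X. Zhang, E. Zuazua. Decay of solutions of the system of thermoelasticity of type III. \emph{Commun. Contemp. Math.} 5 (2003).
\end{thebibliography}

\end{document}
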